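\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{When is metallic breakdown explosive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the thermodynamic limit of the model of Oliveira {\it et
al.} for a resistive substrate polluted by metallic dust, in which the
local voltage drop inhibits adsorption with a strength $q$ and an
exponent $\gamma$. Simulations had indicated an explosive transition at
small positive $\gamma$. We prove instead that, for every $\gamma>0$ and
every $q$, the order parameter tends to that of ordinary bond
percolation, so the breakdown is continuous and occurs at $p_c=1/2$.
Above $p_c$ the whole steady state converges to independent percolation
in total variation. The limit $\gamma\to0$ is not the Potts model,
because metallic loops screen their interior. For generic bond
resistances we obtain the order parameter on both sides of the threshold
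in this limit, and prove that it jumps when $q$ is large.
\end{abstract}

\maketitle

Metallic dust that settles on an integrated circuit can eventually join
two electrodes and destroy the device. To anticipate such a failure one
needs to know whether the conducting cluster grows gradually or appears
all at once. Oliveira, Ara\'ujo, Andrade, and Herrmann~\cite{Oliveira}
studied this question in a lattice model where the local electric field
opposes deposition. They found an explosive breakdown exactly for a rule
that ignores the size of the field, and numerically for a rule that
depends on it. We know of no later analysis of the field-dependent
model. Here we solve it in the thermodynamic limit and find that the
numerical jump does not survive. We also show that a true jump arises,
through screening, when arbitrarily weak fields inhibit adsorption
strongly.

The substrate is a tilted square lattice of size $L\times L$ with $N$
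nodes, rolled into a cylinder. Its top and bottom rows are metallic
electrodes at potentials $1$ and $0$. A bond is resistive ($R=1$) or
metallic ($R=0$), metallic clusters are equipotential, and the potential
$V$ obeys Kirchhoff's laws. At each step a random bond $e$ is made
metallic with probability
\begin{equation}\label{rule}
W_e=p-\Big(p-\frac pq\Big)f(|\Delta V_e|),\qquad f(v)=v^\gamma,
\end{equation}
and resistive otherwise, where $0<p<1$ and $1\le q<\infty$. This is the
rule of Ref.~\cite{Oliveira}, since a metallic bond has $\Delta V_e=0$
and desorbs with probability $1-p$. That paper does not spell out what
happens when one cluster joins the electrodes. As this cluster is
equipotential, Kirchhoff's laws then give $\Delta V\equiv0$, and we take
$W_e=p$ in such {\it short-circuited} states.

The order parameter is the fraction $P$ of nodes in the largest cluster
in the steady state. For $\gamma=0$, Ref.~\cite{Oliveira} assigns
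$W_e=p/q$ to every bond between different clusters. This is a known
dynamics for the Potts model~\cite{Gliozzi}, whose transition is
discontinuous for $q>4$~\cite{Potts}. For $\gamma=0.1$ and $q=10$, the
simulations with $L\le128$ gave bimodal histograms of $P$ and an
extrapolated threshold $p_c=0.5671$.

Let $\theta(p)$ be the density of the infinite cluster in ordinary bond
percolation, which is continuous and is positive exactly for
$p>1/2$~\cite{Grimmett}. Our main result is that, for every $\gamma>0$,
$q$, and $p$,
\begin{equation}\label{main}
P\longrightarrow\theta(p)\quad\text{in probability as }L\to\infty .
\end{equation}
For $p>1/2$, moreover, the steady state $\mu_L$ and independent
percolation $\pi_L$ of density $p$ agree asymptotically on all events
$A$,
\begin{equation}\label{tv}
\max_A|\mu_L(A)-\pi_L(A)|\longrightarrow0 .
\end{equation}
Both statements hold for any continuous $f:[0,1]\to[0,1]$ with $f(0)=0$,
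and also along any sequence $p_L\to p$. The histogram of $P$ thus
collapses to a single peak even if $p$ is tuned with the system size.

A similar correction occurred for Achlioptas
processes~\cite{Achlioptas}, whose apparent jump was argued~\cite{daCosta}
and then proved~\cite{Riordan} to vanish. That proof concerns the
irreversible addition of edges to a complete graph. On lattices, the
standard arguments against coexisting large clusters~\cite{Unique} need
control of the probability of local changes of the configuration. No
such control is at hand for the steady state of Eq.~(\ref{rule}), where
one bond can alter the rates everywhere. We therefore work directly with
the dynamics.

We pass to continuous time, which leaves the steady state unchanged.
Each bond has a Poisson clock of rate one. Each ring carries a uniform
number $U\in[0,1]$ and leaves the bond metallic exactly when $U\le W_e$.
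A ring is {\it sure} if $U\le p/q$ and {\it cleaning} if $U>p$; in both
cases its outcome does not depend on the field. Let $\omega_t$ be the
set of metallic bonds. Let $\beta_t$ be the set obtained from the same
rings with $W_e$ replaced by $p$, which is dynamical
percolation~\cite{HPS}. We take the pair to be stationary, so that
$\omega_t\subseteq\beta_t$, and call $D_t=\beta_t\setminus\omega_t$ the
rejected dust.

The largest cluster of $\beta_t$ has density tending to $\theta(p)$ in
probability~\cite{Grimmett,PP}. This proves Eq.~(\ref{main}) for
$p\le1/2$. For $p>1/2$, which we now assume, both claims follow once we
show that $\Pr(D_0\neq\emptyset)\to0$. Below, $C$ and $c$ are positive
constants that depend only on $p$ and $q$ unless indicated. All
estimates are uniform for $p$ in compact subsets of $(1/2,1)$, which
covers sequences $p_L$.

A bond belongs to $D_0$ exactly when its latest ring had $W_e<U\le p$.
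Hence
\begin{equation}\label{dust}
\langle|D_0|\rangle=\sum_e\langle p-W_e\rangle
\le\sum_e\langle f(|\Delta V_e|)\rangle .
\end{equation}
In a clean sample $\Delta V\sim1/L$. However, two interlocked clusters
can sustain drops of order one on a finite fraction of the bonds, and
this is what we must exclude.

Call a cluster {\it large} if it has at least $r$ nodes, {\it small} if
it has at most $k<r$ nodes, and {\it medium} otherwise. We always send
$L\to\infty$ first, so the electrodes belong to large clusters. It
suffices to argue along subsequences of sizes for which the following
limits exist. Let $g_j(r)$ be the limit of $N^{-1}$ times the mean
number of pairs of nodes, at lattice distance at most $j$, that lie in
distinct large clusters. Let $s(k)$ be the sum, over finite sizes above
$k$, of the limiting fraction of nodes in clusters of that size. Then
$s(k)\to0$ as $k\to\infty$. We claim that
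\begin{equation}\label{gaps}
g_j\equiv\lim_{r\to\infty}g_j(r)=0\quad\text{for every }j\ge1 .
\end{equation}

For $j=1$ we use only planarity and the bounds $p/q\le W_e\le p$. Define
$\tau_m$ by $1-e^{-\tau_m}=2^{-m}$, with $\tau_0=\infty$, and let $S_m$
be the set of bonds that ring during $[-\tau_m,0]$. Shrink each
electrode to a point, contract the metallic bonds outside $S_m$, and
delete the resistive bonds outside $S_m$. This leaves a planar graph
$G_m$ with edge set $S_m$, from which $G_{m+1}$ arises by further
contractions and deletions. Let $E_m$ count the edges of $G_m$ that are
neither loops nor bridges, so that $E_0\le2N$. Loops and bridges that
survive in $G_{m+1}$ remain loops and bridges. The graph $G_m$ is
determined by $S_m$ and $\omega_{-\tau_m}$. Given $G_m$, its edges
therefore belong to $S_{m+1}$ independently with probability $1/2$, and
the numbers $U$ of their last rings are independent and uniform.

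The edges counted by $E_m$ are partitioned into two-connected blocks. By
Euler's formula, a block with $E$ edges has $E+2$ vertices and faces in
total, and their degrees add up to $4E$. At least $E/5$ of them thus
have degree at most four. An edge touches two vertices and two faces, so
at least $E/20$ edges touch such a vertex or face. Suppose that such an
edge $e$ belongs to $S_{m+1}$, while the other edges of the block at
that vertex or face, at most three in number, do not. In the case of a
face, $e$ becomes a loop if their last rings are all sure. In the case
of a vertex, $e$ becomes a bridge if they are all cleaning, since every
cycle through $e$ lies in its block. With $\lambda=\min(p/q,1-p)$ we
obtain
\begin{equation}\label{euler}
\langle E_{m+1}\rangle\le
\frac12\Big(1-\frac{\lambda^3}{160}\Big)\langle E_m\rangle .
\end{equation}

Call a bond a {\it contact} if its ends lie in distinct large clusters.
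Count the bonds $e\in S_m$ whose last ring is cleaning and that were
contacts just before that ring. Poisson rings sample the steady state,
so the mean count is $(1-p)2^{-m}$ times the mean number of contacts.
Such a bond cannot be a loop of $G_m$. Suppose that it is a bridge, and
add the bonds of $S_m$ to $\omega_0$ one by one, starting with the most
recently rung. When the turn of $e$ comes, the configuration contains
the one present at the last ring of $e$, so adding $e$ merges two large
clusters. As in Ref.~\cite{Riordan}, there can be at most $N/r$ such
mergers. The count is thus at most $E_m+N/r$, and
\begin{equation}
(1-p)\,g_1(r)\le2\Big(1-\frac{\lambda^3}{160}\Big)^m+\frac{2^m}{r}.
\end{equation}
Letting $r\to\infty$ and then $m\to\infty$ gives $g_1=0$.

Now let $j\ge2$ and suppose that $g_{j-1}=0$. Dust that falls in a gap
of width $j$ narrows it, which suggests that $g_j=0$ as well. The
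difficulty is that the field changes, and the rest of the sample might
respond by detaching the clusters involved. We show that, over a short
time, it receives too little information to do so.

Fix a displacement of length $j$ and a first step along it. Consider all
triples $(x,y,x')$ in which $x'$ is the displaced node and $y$ is the
corresponding neighbor of $x$, at distance $j-1$ from $x'$. Split them
into $M=M(j,k)$ families whose members are more than $4(j+k)$ apart. Fix
one family and observe the steady dynamics during $[0,\tau]$, with
$\tau\le1$. A triple is a {\it spot} if, at time $0$, the cluster $K$ of
$y$ is small and does not contain $x$. At most $4k$ bonds touch $K$, and
different spots share none of them. A spot is {\it quiet} at time $t$ if
none of these bonds has rung so far, except possibly for a single ring
of $xy$. Let $\xi_t$ be $\omega_t$ with the bond $xy$ made resistive at
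every spot that is quiet at time $t$.

Passing from $\xi_t$ to $\omega_t$ only attaches some number $h_t$ of
small clusters $K$, each by one bond, with $\langle h_t\rangle\le N\tau$.
It joins no two of the remaining clusters, and so creates no short
circuit. If $V$ and $V'$ are the potentials of $\xi_t$ and $\omega_t$,
the Dirichlet principle gives
\begin{equation}\label{dirichlet}
\sum_e(\Delta V'_e-\Delta V_e)^2
=\sum_e\big[(\Delta V'_e)^2-(\Delta V_e)^2\big]\le4kh_t .
\end{equation}
The equality holds because $V'$ is an admissible trial potential for
$\xi_t$. The inequality holds because resetting $V$ to $V(x)$ on each
attached $K$ gives a trial potential for $\omega_t$.

We compare the true dynamics with a {\it blind} one, which has the same
initial law and clocks but evaluates every $W_e$ in $\xi_t$. A ring
contributes at most $C[W_e(\omega_t)-W_e(\xi_t)]^2$ to the relative
entropy $\mathcal H$ of the true history with respect to the blind one.
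By uniform continuity, for each $a>0$ there is a $C_a$ such that
$[f(v)-f(v')]^2\le a+C_a(v-v')^2$. Since $\xi_t$ depends only on the
past, we may replace the sum over rings by a time integral of the sum
over bonds, and Eq.~(\ref{dirichlet}) yields
\begin{equation}\label{entropy}
\mathcal H\le CN\tau\,(a+C_ak\tau).
\end{equation}

Put $r'=r/(k+1)$ and assume $r'>k$. Let $X$ count the spots that are
quiet at time $\tau$ and whose nodes $x$ and $x'$ lie in distinct
clusters of $\xi_\tau$ with at least $r'$ nodes each. Let $Y$ count
those among them in which $xy$ is metallic. In the blind dynamics, the
history of $\xi$ is unaffected by the rings at spots that stay quiet.
Given the initial state, the set of these spots, and all other rings,
each of them independently receives a sure ring with probability
$p\tau/[q(1+\tau)]$. The blind average of $e^{c\tau X-Y}$ is therefore
at most one for $c=p/(4q)$. The entropy inequality~\cite{KL},
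$\langle Z\rangle\le\mathcal H+\ln\langle e^Z\rangle_{\rm blind}$, now
gives for the true dynamics
\begin{equation}\label{xy}
c\tau\langle X\rangle\le\langle Y\rangle+\mathcal H .
\end{equation}
At a spot counted by $Y$, the nodes $y$ and $x'$ lie in distinct
clusters of $\omega_\tau$ with at least $r'$ nodes. Thus
$\limsup_L\langle Y\rangle/N\le g_{j-1}(r')$.

Consider finally any triple whose nodes $x$ and $x'$ lie in distinct
large clusters of $\omega_\tau$. If the cluster of $y$ is large, one of
the pairs $(x,y)$ and $(y,x')$ is counted by $g_{j-1}(r)$. The triples
for which it is medium have limiting density at most $s(k)$. If it is
small, then either a bond within distance $k+1$ of $y$ has rung, which
has probability at most $Ck^2\tau$, or the triple is a quiet spot. In
the latter case it is counted by $X$, because attaching the clusters $K$
multiplies the size of a cluster by at most $k+1$. We sum over families
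and displacements, use Eqs.~(\ref{entropy}) and (\ref{xy}), and let
$r\to\infty$. Since $g_{j-1}=0$,
\begin{equation}
g_j\le C_j\big[s(k)+k^2\tau+M(a+C_ak\tau)\big].
\end{equation}
Sending $\tau\to0$, then $a\to0$, and then $k\to\infty$ proves
Eq.~(\ref{gaps}).

It follows that the field is weak almost everywhere. Tile the lattice by
boxes of side $\ell$. By Eq.~(\ref{gaps}), the mean fraction of boxes
that meet two large clusters vanishes as $L$ and then $r$ tend to
infinity. In any other box, let $v$ be the potential of the large
cluster, or zero if there is none. Set $u=V-v$ on the small clusters
contained in the box, and $u=0$ elsewhere. No net current leaves any of
these small clusters, so $\sum_e\Delta V_e\Delta u_e=0$. On a bond whose
ends lie in these clusters or in the large one,
$\Delta u_e=\Delta V_e$. Every other bond touching the box lies within
distance $k+1$ of its border or touches a medium cluster, and has
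$|\Delta V_e|,|\Delta u_e|\le1$. Summing over boxes,
\begin{equation}
\limsup_{L\to\infty}\frac1N\sum_e\langle(\Delta V_e)^2\rangle
\le C\Big[\frac k\ell+s(k)\Big],
\end{equation}
and the right side can be made arbitrarily small. Since
$f(v)\le a+C_av^2$ for every $a>0$, Eq.~(\ref{dust}) gives
\begin{equation}\label{sparse}
\langle|D_0|\rangle=o(L^2).
\end{equation}

A vanishing density of rejected dust could still form a thin insulating
layer. We show that such a layer is destroyed much faster than it is
created, using three facts. First, by planar duality, a sample that is
not short-circuited contains a dual circuit of resistive bonds around
the cylinder. Second, in independent percolation of density above $1/2$,
a given dual site lies on a resistive dual path of diameter at least $d$
with probability at most $Ce^{-cd}$~\cite{Grimmett}. Third, suppose that
an event depends on $n$ bonds and fails at each fixed time with
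probability at most $\delta$. Then it fails somewhere in an interval of
length $t$ with probability at most $(1+nt)\delta$, as one sees by
testing it just before each ring and at the end.

Consequently $\beta_t$ stays short-circuited during $[0,L]$, except with
probability $e^{-cL}$. If it does and $D_0=\emptyset$, no dust is
rejected. By stationarity,
\begin{align}\label{flux}
\Pr(D_0\neq\emptyset,D_L=\emptyset)
&=\Pr(D_0=\emptyset,D_L\neq\emptyset)\nonumber\\
&\le e^{-cL}.
\end{align}

To bound the left side from below, fix $t_0$ with $p(1-e^{-t_0})>1/2$.
Take a large number $b$, and now put $\tau=b^{-3}$ and
$I=[\tau,\tau+t_0]$. Let $\omega'$ start from $\omega_0$ and use the
same rings, with $W_e=p/q$ until time $\tau$ and $W_e=p$ afterwards.
Then $\omega'\subseteq\omega$ until $\tau$, and afterwards for as long
as $\omega'$ remains short-circuited. From time $\tau+t_0$ on, the dust
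deposited in $\omega'$ after $\tau$ forms by itself independent
percolation of density at least $p(1-e^{-t_0})$. Except with probability
$e^{-cL}$, it keeps $\omega'$ short-circuited during $[\tau+t_0,L]$, and
every bond rings during $[\tau,L]$. Hence
\begin{equation}\label{heal}
\Pr(D_L=\emptyset\mid\omega_0,\beta_0)\ge Q-e^{-cL},
\end{equation}
where $Q$ is the conditional probability that $\omega'$ is
short-circuited throughout $I$, and $c$ does not depend on $b$.

Place points on a grid of horizontal and vertical spacing $b$, and let
the {\it cell} of a point be the set of bonds within distance $3b$ of
it. A cell is {\it sealed} if it contains no resistive dual path of
diameter at least $b$. If all cells along a vertical line of the grid
are sealed, the sample is short-circuited. Whatever the initial state, a
cell is sealed in $\omega'$ throughout $I$ with probability at least
\begin{equation}
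(p\tau e^{-\tau-t_0}/q)^{Cb^2}\ge e^{-b^3}
\end{equation}
for large $b$. Indeed, it suffices that each of its bonds has a sure
ring before $\tau$ and no other ring before $\tau+t_0$.

Call a cell {\it good} if it avoids $D_0$ and if, given $\beta_0$, it
stays sealed in $\beta$ during $[0,\tau+t_0]$ with probability at least
$3/4$. For a good cell the last bound improves to $1/2$. This is because
$\omega'=\beta$ there unless one of its bonds rings before $\tau$, which
has probability at most $C/b$. By the facts above and Markov's
inequality, the second condition of goodness fails with probability at
most $b^{-4}$ for large $b$, and it depends only on $\beta_0$ within the
cell. The law of large numbers and Eq.~(\ref{sparse}) then show that,
with probability $1-o(1)$, the fraction of cells that are not good is at
most $b^{-3}$. In that case the same holds along some vertical line.

The sealing events increase with the rings that cover a bond in
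$\omega'$ and decrease with the other rings. They are therefore
positively correlated, by Harris' inequality~\cite{Harris}. Multiplying
along the chosen line gives $Q\ge e^{-CL/b}$. For large $b$, the right
side of Eq.~(\ref{heal}) thus exceeds $e^{-cL/2}$ with probability
$1-o(1)$. Comparison with Eq.~(\ref{flux}) yields
$\Pr(D_0\neq\emptyset)\le e^{-cL/2}+o(1)$. This completes the proof of
Eqs.~(\ref{main}) and (\ref{tv}).

The proof gives no useful rate of convergence, but a simple estimate
suggests why simulations see something else. In a clean sample the
inhibition is proportional to $L^{-\gamma}$. For $\gamma=0.1$ this
factor is still $0.62$ at $L=128$, and it falls to $0.1$ only at
$L=10^{10}$.

We now take $\gamma\to0$ before the thermodynamic limit. Then $W_e=p/q$
if $\Delta V_e\neq0$, and $W_e=p$ otherwise. This is not the Potts rule.
A metallic loop is a Faraday cage, and a bond inside it has
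$\Delta V_e=0$ even when it joins different clusters. To exclude
accidentally balanced Wheatstone bridges, we take the resistances to be
algebraically independent, as happens almost surely for arbitrarily weak
independent continuous disorder. Such disorder changes only constants in
the proof above, provided $1\le R\le2$. We define the thermodynamic
limit by letting dust fall on a growing square window in the interior of
an otherwise clean sample.

Let $\Theta(p)$ be the probability that a node belongs to an infinite
cluster in the limiting steady state. We show that there is a threshold
$1/2\le p_c(q)\le q/(q+1)$ such that
\begin{equation}\label{jump}
\Theta(p)=\begin{cases}0,&p<p_c(q),\\ \theta(p),&p>p_c(q),\end{cases}
\qquad\lim_{q\to\infty}p_c(q)=1 .
\end{equation}
For large $q$ the order parameter therefore jumps by $\theta(p_c)>0$.

First we identify the bonds that feel a field. Contract the metallic
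clusters and consider the spanning forests with two trees, one for each
electrode, weighted by the product of their conductances. By Kirchhoff's
formula~\cite{LP}, $V(x)$ is the weighted fraction of forests that
attach $x$ to the top. Distinct forests give distinct monomials, so
$\Delta V_e\neq0$ exactly when some forest separates the ends of $e$. By
duality, this means that $e$ lies on a self-avoiding dual circuit of
resistive bonds around the cylinder. As the exterior of the window is
clean, we may replace it by the infinite lattice. The condition becomes
that $e$ lies on a {\it barrier}, namely a doubly infinite self-avoiding
dual path of resistive bonds.

Adding metal can only destroy barriers, so this dynamics is monotone.
Start it from a clean substrate at time $-T$. The configuration at time
$0$ increases with $T$, with the window, and with $p$. It therefore has
a limit as $T$ and the window grow, independent of the shape and
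position of the windows. This limit is a function of the independent
clocks that commutes with lattice symmetries, so its law is symmetric
and ergodic. It increases with the rings having $U\le p$ and decreases
with the others, so increasing events are positively
correlated~\cite{Harris}. It is contained in $\beta_0$. It also contains
the independent percolation generated by sure and cleaning rings alone,
whose density exceeds $1/2$ when $p>q/(q+1)$. This gives the bounds on
the threshold of $\Theta$.

Suppose that $\Theta(p)>0$. A path from the origin to distance $2n$
crosses one of four $2n\times6n$ rectangles in the short direction, so
each such crossing has probability at least $\Theta/4$.
K\"ohler-Schindler and Tassion~\cite{KST} proved that, for every
symmetric and positively correlated bond measure on the square lattice,
such a bound implies a positive bound in the long direction, uniformly
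in $n$. Four long crossings form a circuit around a square of side $2n$.
With positive probability, and hence almost surely by ergodicity, every
bounded set is thus surrounded by a metallic circuit. No barrier crosses
such a circuit. The probability that a given bond lies on a barrier
therefore tends to zero as the window grows. As in Eq.~(\ref{dust}), so
does the probability that it belongs to $D_0$. The limiting state is
then $\beta_0$ itself, and $\Theta(p)=\theta(p)$.

It remains to show, for fixed $p<1$ and large $q$, that the limiting
state contains a barrier. By the preceding argument, this forces
$\Theta(p)=0$. Call a node {\it bare} if its four bonds are resistive,
so that they form a resistive dual square. If one side of this square
lies on a barrier, then each side lies on a barrier, obtained by a
detour along the square.

Divide time into periods of length $t_1$. Call a node {\it favorable} in
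period $m$ if two conditions hold. Its bonds have no sure ring in
periods $m$ and $m+1$. Also, at some instant of period $m$, the latest
rings of all four bonds are cleaning rings from that period. These
events have finite range of dependence, and their probability tends to
one if we take first $t_1$ and then $q$ large. They then dominate
independent site percolation on $\mathbb Z^3$ of density above
$35/36$~\cite{LSS}. At such densities there is almost surely a Lipschitz
surface of occupied sites~\cite{Dirr}, a tool also used in space-time in
Ref.~\cite{Gracar}. In lattice coordinates, this is an integer function
$\phi(i,m)$ that changes by at most one when $i$ or $m$ changes by one,
such that the node $(i,\phi(i,m))$ is favorable in period $m$ for all
$i$ and $m$. Let $\Gamma_m$ be the chain of these nodes at fixed $m$.

Suppose that $\Gamma_m$ is bare at the end of period $m$. Consecutive
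dual squares along it share a corner, so they contain a barrier that
uses a side of each square. All their sides then lie on barriers within
the chain, and only a sure ring could cover one. Thus $\Gamma_m$ stays
bare throughout period $m+1$. Each node of $\Gamma_{m+1}$ shares a bond
with a node of $\Gamma_m$ and is bare at some instant of that period.
From then on its four bonds lie on barriers too, so it is still bare at
the end of the period. Starting from the clean substrate, induction
shows that one and the same chain is bare at time $0$, for every window
and every $T$ that is a multiple of $t_1$. Its barrier survives in the
limit, which proves Eq.~(\ref{jump}).

In summary, the steady-state breakdown of Ref.~\cite{Oliveira} is
ordinary percolation in the thermodynamic limit whenever the inhibition
is a continuous function of the local field that vanishes with it. This
holds however large $q$ is and however small $\gamma>0$ is, so the
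bimodality reported at $\gamma=0.1$ is a finite-size effect. In the
singular limit $\gamma\to0$, with generic resistances and large $q$, the
breakdown is explosive. The field delays percolation beyond $p=1/2$, and
once metal percolates it screens the field and the delay is lost at
once. Jumps caused by enclosed regions~\cite{Sheinman} or by feedback
from the giant cluster~\cite{Jang} have been reported in models where
these effects are put in by hand. Here they follow from Kirchhoff's
laws.

Several questions remain. We have not found the smallest $q$ for which
$p_c(q)>1/2$ in Eq.~(\ref{jump}), and there is no reason for it to be
the Potts value $4$. We have proved Eq.~(\ref{jump}) only for generic
resistances and in the window geometry. It would also be useful to know
how fast $\gamma$ must decrease with $L$ for an abrupt failure to remain
visible in a device of finite size.

\end{document}
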